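# Comparing the Enomoto–Satoh trace and the Turaev cobracket by sliding one letter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enomoto, Kuno and Satoh proved that, in a stable range, the kernel of the Enomoto–Satoh trace is contained in the kernel of the graded Turaev cobracket, and they found components in the gap between the two kernels. We give short elementary proofs of both results. The inclusion follows, in every genus, from the Jacobi identity and a one-line identity for cyclic words. The gap components all come from one construction, which also proves the two conjectures on hook components stated in their paper.

## 1. Introduction

### Notation

Let $H=H_1(\Sigma_{g,1};\mathbb Q)$, with intersection form $\langle\ ,\ \rangle$ and symplectic basis $e_1,\dots,e_g,f_1,\dots,f_g$, where $\langle e_i,f_i\rangle=1$. We write tensors as words, and put
$$[p,q]=pq-qp,\qquad [p_0,p_1,\dots,p_m]=[\cdots[[p_0,p_1],p_2],\dots,p_m].$$
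Let $L_n\subset H^{\otimes n}$ be the degree $n$ part of the free Lie algebra. Let $\zeta$ be the rotation that moves the first letter of a word to the end. The space of cyclic words is $C_n=H^{\otimes n}/(1-\zeta)H^{\otimes n}$, with $C_0=\mathbb Q$, and $|w|$ denotes the class of $w$. The irreducible $\mathrm{Sp}(H)$-module of highest weight $\lambda$ is written $[\lambda]$.

The target of the $k$th rational Johnson homomorphism is
$$\mathfrak h_k=\ker\big([\ ,\ ]:H\otimes L_{k+1}\to L_{k+2}\big)\subset H^{\otimes(k+2)}.$$
The Enomoto–Satoh trace $c_k$ [ES] and the Kawazumi–Kuno map $\delta_k=\delta_k^{\mathrm{alg}}$ [KK] are the restrictions to $\mathfrak h_k$ of the $\mathrm{Sp}(H)$-equivariant maps
$$c_k(a_0\cdots a_{k+1})=\langle a_0,a_1\rangle\,|a_2\cdots a_{k+1}|,$$
$$\delta_k(a_0\cdots a_{k+1})=\sum_{1<j-i<k+1}\langle a_i,a_j\rangle\big(|A_{ij}|\otimes|A_{ji}|-|A_{ji}|\otimes|A_{ij}|\big).$$
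Here $A_{ij}=a_{i+1}\cdots a_{j-1}$ is the arc from $a_i$ to $a_j$, with indices read cyclically. The condition on $j-i$ says that $i<j$ and that both arcs are nonempty.

### Results

**Theorem A.** *For all $g\ge1$ and $k\ge1$, we have $\ker c_k\subset\ker\delta_k$.*

**Theorem B.** *The module $\ker\delta_k/\ker c_k$ contains:*

1. *$[1^k]$, if $k\ge5$, $k\equiv1\pmod 4$ and $g\ge k+1$;*
2. *$[r+1,1^{n-1}]$, if $k=n+r$, $r\ge2$, $n\ge6$, $n\equiv2\pmod4$ and $g\ge n+1$.*

### Previous work

Theorem A for $2g\ge k+2$ is the main theorem of Enomoto, Kuno and Satoh [EKS, Theorem 1.1]. Their proof takes four families of generators from Satoh's determination of the stable Johnson cokernel of $\operatorname{Aut}F_n$ and checks each family.

The simplest earlier proof that we know, valid for all $g$, is due to Alekseev, Kawazumi, Kuno and Naef [AKKN1, §3.2; AKKN2, §8.2]. They identify $c_k$ with a divergence and the framed cobracket with a double divergence. From the coproduct $\Delta$ and antipode $\iota$ of the tensor algebra they form $\tilde\Delta=(1\otimes\iota)\Delta$. They show that the double derivatives of a Lie element are the images under $\tilde\Delta$ of its Fox derivatives. Since $\tilde\Delta$ descends to cyclic words, this gives $\mathrm{Div}=\tilde\Delta\circ\mathrm{div}$.

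Theorem B(1), together with the single case $[3,1^5]$ of B(2) for $g\ge9$, is [EKS, Theorem 1.2]. The proof there for $[1^k]$ uses the main theorem of [ES], a multiplicity formula for $C_k$, branching, and the Littlewood–Richardson rule. The proof for $[3,1^5]$ uses results of [EE] and four explicit contraction computations in $H^{\otimes10}$.

The introduction of [EKS] also reports a computer verification for $[4,1^5]$. It records two conjectures of H. Enomoto and N. Enomoto: the gap contains $[3,1^{k-3}]$ for $5\le k\equiv0\pmod4$, and $[4,1^{k-4}]$ for $9\le k\equiv1\pmod4$.

### What is new

* **A simpler proof of Theorem A.** The statement is known. We observe that the map carrying $c_k$ to $\delta_k$ never has to be computed, because its existence follows from identity (3) below. The coproduct, the antipode, and the formula relating double derivatives to Fox derivatives all drop out. No generators of $\ker c_k$ are needed either.
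* **One short proof of both parts of [EKS, Theorem 1.2].** It uses no result of [ES] or [EE]. A sign argument replaces the contraction computations.
* **The remaining cases of Theorem B(2).** The cases $r=2$ and $r=3$ are the two conjectures above, of which we know no earlier proof.

Theorem A is proved from the definitions. Theorem B also uses the standard fact that a highest weight vector in a finite-dimensional representation generates an irreducible submodule.

## 2. Proof of Theorem A

As in [EKS], we first collect the two maps into one:
$$\Theta(a_0\cdots a_{k+1})=\sum_{j=1}^{k+1}\langle a_0,a_j\rangle\,|a_1\cdots a_{j-1}|\otimes|a_{j+1}\cdots a_{k+1}|.$$
Put $N=1+\zeta+\dots+\zeta^{k+1}$. By skew-symmetry, $\delta_k$ is the sum of $\langle a_i,a_j\rangle|A_{ij}|\otimes|A_{ji}|$ over all ordered pairs $i\ne j$ with both arcs nonempty. So it is the part of $\Theta\circ N$ in which both factors have positive length.

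The bracket on $H\otimes L_{k+1}$ equals $1-\zeta$, so $\mathfrak h_k$ consists of the rotation-invariant elements of $H\otimes L_{k+1}$. Hence, for $X\in\mathfrak h_k$,
$$\Theta(X)=1\otimes c_k(X)+\tfrac1{k+2}\,\delta_k(X)+(\text{a term in }C_k\otimes C_0).\tag{1}$$
The three summands occupy different bidegrees. It therefore suffices to show that $c_k(X)=0$ implies $\Theta(X)=0$.

**Mark the contracted letter.** Take a new letter $t$. For words $u,v$ in $H$, put $\beta(utv)=|u|\otimes|v|$. Then $\Theta=\beta\circ M$, where
$$M(a_0\cdots a_{k+1})=\sum_{j=1}^{k+1}\langle a_0,a_j\rangle\,a_1\cdots a_{j-1}\,t\,a_{j+1}\cdots a_{k+1}.$$
Since $X\in H\otimes L_{k+1}$, the element $M(X)$ is a combination of Lie monomials in which one entry has been replaced by $t$. Antisymmetry moves $t$ to the front of such a monomial, and the Jacobi identity $[p,[q,s]]=[p,q,s]-[p,s,q]$ then breaks up the other brackets. Thus
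$$M(X)=\sum_{\mathbf b}\lambda_{\mathbf b}\,[t,b_1,\dots,b_k],\qquad c_k(X)=\sum_{\mathbf b}\lambda_{\mathbf b}\,|b_1\cdots b_k|,\tag{2}$$
where $\mathbf b$ runs over $k$-tuples of basis vectors and $\lambda_{\mathbf b}\in\mathbb Q$. The second equation follows from the first by keeping the words that begin with $t$.

**Slide one letter.** For $b\in H$,
$$\beta\big([utv,b]\big)=|u|\otimes|vb|-|bu|\otimes|v|=\beta\big(u[t,b]v\big).\tag{3}$$
Apply this, with $b=b_k$, to each word $utv$ of $[t,b_1,\dots,b_{k-1}]$. The result is
$$\beta\,[t,b_1,\dots,b_{k-1},b_k]=\beta\,[t,b_k,b_1,\dots,b_{k-1}].$$
So $\beta\,[t,b_1,\dots,b_k]$ depends only on the cyclic word $|b_1\cdots b_k|$. By (2), $\Theta(X)=\beta M(X)$ is a linear function of $c_k(X)$. This proves Theorem A. ∎

**Remark.** The last two steps use neither division nor any property of the functional $\langle a_0,\cdot\rangle$. They apply unchanged to $H^*\otimes L_{k+1}$ over $\mathbb Z$, so they also prove [EKS, Theorem 2.6] without its restriction on the rank.

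Recording a cut by an extra letter is a standard device; see [AKKN1, §2.3]. The rotation invariance that we get from (3) corresponds to the case $K_3$ in [EKS], where it is checked by expanding over subsets.

## 3. Proof of Theorem B

By Theorem A, the map $c_k$ identifies $\ker\delta_k/\ker c_k$ with the submodule
$$G_k=c_k(\ker\delta_k)\subset C_k.$$
We will write down highest weight vectors in $G_k$. We use the standard construction of elements of $\mathfrak h_k$ from trees, and include its proof.

**Lemma 1.** $N(H\otimes L_{k+1})\subset\mathfrak h_k$.

*Proof.* Let $u_0$ be a Lie monomial in $a_1,\dots,a_{k+1}$, and treat $a_0,\dots,a_{k+1}$ as distinct letters. Since $N$ takes the same value on all rotations of a word,
$$N(p[q,s])=N([p,q]s)=N([s,p]q).$$
For $i\ge1$, apply this repeatedly to $N(a_0u_0)$, always keeping on the right the factor that contains $a_i$. We reach $N(a_0u_0)=N(u_ia_i)$, where $u_i$ is a Lie monomial in the letters other than $a_i$. So the words of $N(a_0u_0)$ that begin with $a_i$ add up to $a_iu_i$. Hence $N(a_0u_0)=\sum_{i=0}^{k+1}a_iu_i$ lies in $H\otimes L_{k+1}$, and it is rotation-invariant. ∎

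Let $V=\operatorname{span}(e_1,\dots,e_{g-1})$. The next proof uses a tree with a dual pair of vectors at its two ends, a familiar way to realize a trace (compare [C]). It also uses the classical fact that an alternating cyclic word of positive even length vanishes (compare [EKS, Lemma 4.2]).

**Lemma 2.** *Let $m\ge2$ be even, let $v_1,\dots,v_{2m}\in V$, and let $z$ be a Lie element of degree $k-2m\ge1$ in vectors of $V$. Then*
$$\nu=\sum_{\sigma\in S_{2m}}\operatorname{sgn}(\sigma)\,|z\,v_{\sigma(1)}\cdots v_{\sigma(2m)}|\ \in\ G_k.$$

*Proof.* Write $\mathrm{Alt}$ for the signed sum over all permutations of the $v_i$, with $z$ held fixed. Put
$$y_i=\tfrac12[v_{2i-1},v_{2i}],\qquad P(t)=\mathrm{Alt}\,[t,z,y_1,\dots,y_m].$$
Expanding the long bracket places each of $z,y_1,\dots,y_m$ to the left or to the right of $t$. So in every resulting word, the side without $z$ consists of an even number of the $v_i$. If that number is positive, rotating these letters is an odd permutation that does not change the value of $\beta$. Such a word contributes zero to $\beta(P)$.

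Because $m$ is even, the remaining terms are $tzy_1\cdots y_m-y_m\cdots y_1zt$. Reordering the $y_i$ is an even permutation of the $v_i$, so
$$\beta(P)=1\otimes\nu-\nu\otimes1.$$

Now put $X=N\big(e_g\,P(f_g)\big)$, which lies in $\mathfrak h_k$ by Lemma 1. Among its letters, only $e_g$ and $f_g$ pair nontrivially. For words $u,v$ in $V$ we therefore have
$$\Theta\big(N(e_g\,u\,f_g\,v)\big)=|u|\otimes|v|-|v|\otimes|u|.$$
Hence $\Theta(X)=2(1\otimes\nu-\nu\otimes1)$. By (1), $\delta_k(X)=0$ and $c_k(X)=2\nu$. ∎

*Proof of Theorem B.* In each case we give a vector $W\in G_k$ obtained from
$$e_1^{\otimes r}\otimes(e_1\wedge\dots\wedge e_n)$$
by applying a linear combination of permutations of the tensor positions and projecting to $C_k$. In case (1) we take $r=0$ and $n=k$. The displayed tensor is a highest weight vector of weight $(r+1,1^{n-1})$, and these operations are $\mathrm{Sp}(H)$-equivariant. So $W$ generates a copy of $[r+1,1^{n-1}]$ provided that $W\ne0$. We check this on one coefficient in the basis of cyclic words. The hypothesis on $g$ ensures that $e_1,\dots,e_n\in V$.

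**(1)** Take
$$W=\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\,|e_{\sigma(1)}\cdots e_{\sigma(k)}|.$$
Group the terms by $\sigma(1)$. Since $4$ divides $k-1$, Lemma 2 with $z=e_{\sigma(1)}$ gives $W\in G_k$. Rotations of an odd number of letters are even permutations, so $|e_1\cdots e_k|$ has coefficient $k\neq0$.

**(2)** Put $x=e_1$ and take
$$W=\frac12\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,\Big|(\operatorname{ad}x)^r\big([e_{\sigma(1)},e_{\sigma(2)}]\big)\,e_{\sigma(3)}\cdots e_{\sigma(n)}\Big|.$$
Group the terms by $(\sigma(1),\sigma(2))$. Since $4$ divides $n-2$, Lemma 2 gives $W\in G_k$. Expanding,
$$W=\sum_{i=0}^r\sum_{\sigma\in S_n}(-1)^i\binom ri\operatorname{sgn}(\sigma)\,\big|x^{r-i}\,(e_{\sigma(1)}e_{\sigma(2)})\,x^i\,(e_{\sigma(3)}\cdots e_{\sigma(n)})\big|.$$

We compute the coefficient of $\mu=|e_1^{\,r}\,e_2\,e_1\,e_3\cdots e_n|$. In every term, $e_2$ has a neighbour inside its own parentheses. Both neighbours of $e_2$ in $\mu$ are $e_1$, and exactly one $e_1$ lies inside parentheses. So there are two cases.

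* *That $e_1$ is the left neighbour of $e_2$.* Then $\mu$ is read as $|x^{r-1}(e_1e_2)\,x\,(e_3\cdots e_n)|$. Since $r\ge2$ and $n-2\ne2$, this forces $i=1$ and $\sigma=\mathrm{id}$. The contribution is $-r$.
* *That $e_1$ is the right neighbour of $e_2$.* Then the permuted letters form the single run $e_2e_1e_3\cdots e_n$, so $i=0$ or $i=r$. If $i=0$, then $\sigma$ is the transposition $(1\,2)$. If $i=r$, then $\sigma$ differs from it by a rotation through two places, so it is again odd. The contribution is $-1-(-1)^r$.

The coefficient of $\mu$ is $-\big(r+1+(-1)^r\big)\ne0$. ∎

By Weyl's construction [FH, §17.3], $[1^k]$ occurs exactly once in $H^{\otimes k}$ for $g\ge k$. So the component in (1) is the anti-Morita obstruction of [ES]. In (2), the case $(r,n)=(2,6)$ is the component $[3,1^5]$ of [EKS], now obtained for $g\ge7$. The cases $(r,n)=(2,k-2)$ and $(3,k-3)$ are the two conjectured series.
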